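\documentclass[preprint,11pt,a4paper,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{$\boldsymbol{k}$-harmonic conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathbf H}
\DeclareMathOperator{\diver}{div}

\begin{document}
\begin{frontmatter}

\title{A short proof that the \texorpdfstring{$k$}{k}-harmonic
conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Luo and Yang recently found nonminimal hypersurfaces of exact order
$k$ in $\R^{n+1}$ for all $k\geq3$ and $n\geq3$. We give a short proof of
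their theorem by calculus in Cartesian coordinates. The hypersurfaces are
graphs of constant slope, so their Laplacian is a multiple of the
Euclidean one plus a single divergence term. On the functions that
matter, this term is zero or an inverse-square potential. The
classification of $k$-harmonic circular cones follows in the same way.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider a submanifold $M^n$ of Euclidean space with position vector
$\psi$ and mean curvature vector $\Hm$. Let $\Delta=-\diver\nabla$ be the
Laplacian of the induced metric, applied to vector-valued maps one
coordinate at a time. Since $\Delta\psi=-n\Hm$, minimality means
$\Delta\psi=0$. One calls $M$ \emph{$k$-harmonic} when $\Delta^k\psi=0$,
and \emph{of exact order $k$} when in addition
$\Delta^{k-1}\psi\not\equiv0$.

Chen \cite{Chen1991} conjectured that $\Delta^2\psi=0$ forces minimality.
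For hypersurfaces this was confirmed in $\R^3$ by Chen and Jiang
\cite{Chen1991,Jiang1987}, in $\R^4$ by Hasanis and Vlachos \cite{HV1995},
and in $\R^5$ and $\R^6$ by Fu, Hong and Zhan \cite{FHZ2021,FHZ2023}.
Proofs for all dimensions were given recently by Abraham and by Fu, Hong
and Yang; see \cite{FHY2026} and the references there. The analogue for
higher powers of $\Delta$ is due to Maeta \cite{Maeta2012}.

\begin{conjecture}
A Euclidean submanifold satisfying $\Delta^k\psi=0$ for some $k\geq2$ is
minimal.
\end{conjecture}

Montaldo, Oniciuc and Ratto \cite{MOR2022} verified it for hypersurfaces
whose mean curvature and second fundamental form have constant length.
Results under completeness and integrability hypotheses appear in
\cite{MNU2015,NU2018}. Without extra hypotheses, however, the conjecture
is false for every $k\geq3$, as Fu, Luo and Yang discovered
\cite[Theorem~1.1]{FLY2026}. The purpose of this note is to give a simpler
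proof of their theorem.

\begin{theorem}[Fu--Luo--Yang]\label{thm:main}
For integers $k,n\geq3$, let $c_k=\sqrt{(k-1)(2k-5)}$ and
\[
M_{k,n}=\bigl\{(x,z,c_k|x|):x\in\R^3\setminus\{0\},\ z\in\R^{n-3}\bigr\}.
\]
This is a smooth embedded hypersurface of $\R^{n+1}$, nonminimal and
incomplete in the induced metric. Its position vector $\psi$ satisfies
$\Delta^k\psi=0$, while $\Delta^{k-1}\psi$ vanishes at no point. In
particular, $M_{k,n}$ has exact order $k$.
\end{theorem}

The same argument recovers their classification of circular cones
\cite[Theorem~1.2]{FLY2026}. We state it in terms of the slope $c$, which
is related to their parameter $a$ by $a^2=1/(1+c^2)$.

\begin{theorem}[Fu--Luo--Yang]\label{thm:circular}
Let $n,k\geq2$ and $c>0$. The graph of $c|x|$ over $\R^n\setminus\{0\}$
has exact order $k$ precisely when $n$ is odd and
\[
(n-1)c^2=2(k-1)(2k-n-2).
\]
These conditions force $3\leq n\leq2k-3$.
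\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{FLY2026} treats $M_{k,3}$ as
a Riemannian cone. It expresses $\Delta^p$ through a polynomial of degree
$p$ in the Laplacian of the link, identifies the link as a rescaled
sphere, and compares its eigenvalues with the roots of the polynomial.
Principal curvatures are then computed, and the case $n>3$ is reached by
taking products.

We use instead that $M_{k,n}$ is a graph of constant slope. Its volume
element is then a constant multiple of the Euclidean one, and its
Laplacian can be compared directly with the flat Laplacian $\Delta_0$.
With $r=|x|$ and $c=c_k$, the operator $(1+c^2)\Delta$ acts as $\Delta_0$
on functions of $r$, and as $\Delta_0+2c^2/r^2$ on the maps $x/r^{2j}$.
The constant $c_k$ is exactly the one for which this potential cancels
the flat Laplacian of $x/r^{2k-2}$. The proof needs no change of
coordinates, no link or spectrum, and no curvature, and it handles all $n$
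at once.

Two ingredients come from earlier work. The examples, and the idea of
lowering the degree by two until a coefficient vanishes, belong to
\cite{FLY2026}, where the case $k=n=3$ is also checked by hand in polar
coordinates \cite[Example~2.2]{FLY2026}. In flat space that idea goes back
to Almansi \cite{Almansi1899}. Graphs of constant slope are the helix
hypersurfaces of Di Scala and Ruiz-Hern\'andez \cite{DR2009}, who compare
the volume forms and gradients of the graph and base metrics in
\cite[Section~5]{DR2016}. Lemma~\ref{lem:slope} is an elementary
comparison of this kind, and we prove it directly.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:circular} is derived in Section~\ref{sec:circular}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $c>0$ and $r=|x|$. We work on
$U=(\R^3\setminus\{0\})\times\R^{n-3}$ with the metric induced by
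$\psi(x,z)=(x,z,cr)$. Write $D$, $\diver_0$ and $\Delta_0=-\diver_0D$ for
the Euclidean gradient, divergence and Laplacian on $U$. Identifying $x$
with $(x,0)\in\R^n$, we have the unit vector field $Dr=x/r$. Let $P$ be
the Euclidean orthogonal projection onto $(Dr)^\perp$.

\begin{lemma}\label{lem:slope}
Every smooth function $u$ on $U$ satisfies
\begin{equation}\label{eq:slope}
(1+c^2)\Delta u=\Delta_0u-c^2\diver_0(PDu).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\mathrm d\psi(v)|^2=|v|^2+c^2\langle v,Dr\rangle^2$, the matrix
$G$ of the metric has eigenvalue $1+c^2$ on $Dr$ and eigenvalue $1$ on
$(Dr)^\perp$. Hence $(1+c^2)G^{-1}=I+c^2P$. Also $\det G$ is constant, so
the coordinate formula for the Laplacian reduces to
$\Delta u=-\diver_0(G^{-1}Du)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=c_k$. We apply \eqref{eq:slope} to the coordinates of $\psi$,
using the Euclidean identities
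\begin{equation}\label{eq:flat}
\Delta_0r^\alpha=-\alpha(\alpha+1)r^{\alpha-2},
\qquad
\Delta_0(r^\alpha x)=-\alpha(\alpha+3)r^{\alpha-2}x.
\end{equation}

For $u=z_\ell$ the field $PDu$ is constant, so $\Delta z=0$. For a
function of $r$ we have $PDu=0$. Thus $\Delta r$ is a multiple of $1/r$
and $\Delta(1/r)=0$, which gives $\Delta^2r=0$.

For $u=x_i/r^{2j}$ we have $PDu=r^{-2j}Pe_i$. The field
$Pe_i=e_i-x_ix/r^2$ is orthogonal to $Dr$ and has divergence $-2x_i/r^2$.
Hence $\diver_0(PDu)=-2u/r^2$, and \eqref{eq:slope} and \eqref{eq:flat}
give
\begin{equation}\label{eq:step}
(1+c^2)\,\Delta\frac{x}{r^{2j}}
=2\bigl(c^2-j(2j-3)\bigr)\frac{x}{r^{2j+2}}.
\end{equation}
For $j=0,1,2,\ldots$ the numbers $j(2j-3)=0,-1,2,9,20,\ldots$ are
distinct, and $c_k^2$ is by definition the one with $j=k-1$. Starting from
$j=0$, and recalling that $k-1\geq2$, we conclude that
\[
\Delta^{k-1}\psi=\Bigl(\frac{Cx}{r^{2k-2}},\,0,\,0\Bigr)
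\quad\text{with a constant }C\neq0,
\qquad
\Delta^k\psi=0.
\]
So $\Delta^{k-1}\psi$ has no zeros. In particular $\Delta\psi\not\equiv0$,
and $M_{k,n}$ is nonminimal.

Being the graph of a smooth function on $U$, the hypersurface is smooth
and embedded. It is incomplete because the segment $\psi(te_1)$,
$0<t\leq1$, has finite length and no limit in $M_{k,n}$ as $t\to0$.
\end{proof}

\begin{example}
For $k=4$ we have $c=3$, and \eqref{eq:step} reads
\[
\Delta x=\frac95\,\frac{x}{r^2},\qquad
\Delta\frac{x}{r^2}=2\,\frac{x}{r^4},\qquad
\Delta\frac{x}{r^4}=\frac75\,\frac{x}{r^6},\qquad
\Delta\frac{x}{r^6}=0.
\]
In every dimension $n\geq3$, therefore,
$\Delta^3\psi=\frac{126}{25}(x/r^6,0,0)$ and $\Delta^4\psi=0$.
\end{example}

\section{Circular cones}\label{sec:circular}

The proof of Lemma~\ref{lem:slope} used nothing about $r$ except
$|Dr|=1$. The lemma therefore holds equally for $\psi(x)=(x,cr)$ on
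$\R^n\setminus\{0\}$, where again $r=|x|$.

\begin{proof}[Proof of Theorem~\ref{thm:circular}]
The coefficients in \eqref{eq:flat} are now $-\alpha(\alpha+n-2)$ and
$-\alpha(\alpha+n)$, and $\diver_0(Pe_i)=-(n-1)x_i/r^2$. Consequently
\begin{align}
(1+c^2)\,\Delta r^\alpha&=-\alpha(\alpha+n-2)r^{\alpha-2},
\label{eq:height}\\
(1+c^2)\,\Delta\frac{x}{r^{2j}}
&=\bigl((n-1)c^2-2j(2j-n)\bigr)\frac{x}{r^{2j+2}}.
\label{eq:base}
\end{align}
The iterates of $r$ involve only the exponents $1,-1,-3,\ldots$. By
\eqref{eq:height}, none of them vanishes if $n$ is even. If $n$ is odd,
the first to vanish is $\Delta^{(n+1)/2}r$.

Since $c>0$, the coefficient in \eqref{eq:base} can vanish at an integer
$j\geq0$ only if $j>n/2$. In that range $2j(2j-n)$ is strictly increasing,
so there is at most one such $j$. If there is none, no iterate of $x$
vanishes. If there is one, the first to vanish is $\Delta^{j+1}x$, and
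$j+1>(n+1)/2$.

Thus $\psi$ has exact order $k$ exactly when $n$ is odd and the
coefficient vanishes at $j=k-1$. This is the stated equation, and
$k-1>n/2$ gives $n\leq2k-3$.
\end{proof}

\begin{remark}
The iteration formula of \cite{FLY2026} applies to cones over arbitrary
links, and is used there for further results on closed links and in higher
codimension. Those results are not reproved here.
\end{remark}

\end{document}
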